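\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\leb{\mathcal{L}}
\def\etiq{\mathcal{U}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Spectra of homogeneously multifractal measures]{The spectra of singularities of homogeneously\\ multifractal measures on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the upper semicontinuous functions that are the spectrum of singularities of a homogeneously multifractal measure with support $[0,1]$. This answers, for such functions, a question of Z.~Buczolich and S.~Seuret. Besides the known constraints there is exactly one more, an explicit integral condition on the exponents larger than one. It binds every measure whose support contains an interval, and we obtain it by exploring the measure with a tree-indexed Markov chain.
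\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis arose in the 1980s from the study of turbulence and of chaotic dynamics. It describes an irregular measure by sorting points according to the way the mass concentrates around them, and by computing the size of each class. Many examples have been worked out since then. Much less is known about the inverse problem, which asks what the outcome of such a computation can be, see the survey \cite{Seuret}.

\begin{df}[spectrum of singularities]
Let $\mu$ be a finite Borel measure on $\R$ and let $B(x,r)=(x-r,x+r)$. The exponent of $\mu$ at $x$ is
\[
h_\mu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\in[0,\infty].
\]
For $h\in[0,\infty]$, let $E_\mu(h)=\{x\in\supp\mu\mid h_\mu(x)=h\}$. The spectrum of singularities of $\mu$ is $d_\mu:h\mapsto\dim E_\mu(h)$, where $\dim$ is Hausdorff dimension and $\dim\emptyset=-\infty$. A measure with support $[0,1]$ is \emph{homogeneously multifractal} (HM) if $\dim(E_\mu(h)\cap V)=d_\mu(h)$ for every $h$ and every nondegenerate interval $V\subseteq[0,1]$.
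\end{df}

Spectra were first prescribed, for functions, by S.~Jaffard \cite{Jaffard92}. Z.~Buczolich and S.~Seuret \cite{BS1} then built HM measures with a prescribed spectrum of step function type, subject to two restrictions: no exponent exceeds one, and Lebesgue almost every point has exponent one. They discovered that the exponents not exceeding one of a nonatomic HM measure always fill an interval. They also showed that gaps may occur above one, by an example whose exponents form the set $[0,1]\cup\{2\}$, see \cite{BS2}. They asked how to characterize the spectra of HM measures, and in particular how to prescribe them above one \cite[Questions 1--3]{BS1}. The characterization of homogeneous spectra is also among the problems listed in \cite{Seuret}. J.~Barral \cite{Barral} realized every upper semicontinuous function that lies below the diagonal and touches it, but his measures live on Cantor sets. With full support, J.~Barral and S.~Seuret \cite{BaSe} realized concave spectra.

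In this paper, we solve the problem of Z.~Buczolich and S.~Seuret for upper semicontinuous spectra. It turns out that the exponents larger than one are not free. Unless $d_\mu(1)=1$ or $d_\mu(\infty)=1$, they must connect the exponent one to an exponent of full dimension, in a quantitative way that we make explicit. For instance, if the exponents of a measure with support $[0,1]$ are at most $4$ and avoid the interval $(2,3)$, then $d_\mu(1)\geq7/16$, and this value is attained.

Our approach shares some features with the work of A.~Durand \cite{Durand} on wavelet series whose coefficients are governed by a tree-indexed Markov chain with two regimes. He splits the singularities into the points that follow a branch along which one regime persists and the points that meet infinitely many fresh starts, and he bounds dimensions from below by ubiquity. Our argument has two parts. To find the constraint, we let a chain explore a given measure $\mu$, moving according to Lebesgue measure in one regime and according to $\mu$ in the other. To realize a spectrum, we put the desired exponents on persistent branches and keep the points with infinitely many fresh starts under control.

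Several other ideas are borrowed. Markov chains indexed by trees were studied in \cite{BP}, and testing the dimension of a set against a random tree goes back to J.~Hawkes \cite{Hawkes} and R.~Lyons \cite{Lyons}. Ubiquity theorems \cite{BV,Jaffard00} suggest the simplest of our bounds. However, they concern sets of the type $\{h_\mu\leq h\}$, whose dimension may be shared among a continuum of small level sets. The random tree is what gives access to individual level sets. The repeated insertion of Section \ref{secreal}, which loses control only on a set of dimension zero, follows \cite{BS1}. Cantor sets whose branches carry different exponents appear in \cite{Barral}.

Two limitations should be stated. For spectra that are not upper semicontinuous, we obtain a necessary condition and a sufficient one, which need not coincide. Moreover, we only treat dimension one.

Section \ref{seccrit} introduces the new condition and Section \ref{secres} contains the results. The proofs occupy Sections \ref{secprep} to \ref{secend}.

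\section{Presentation of the criterion}\label{seccrit}

Let $\leb$ be Lebesgue measure. On $(1,\infty)$, let us consider the measures
\[
\sigma(\dd u)=\frac{\dd u}{u(u-1)}\qquad\text{and}\qquad\tau(\dd u)=\frac{\dd u}{u-1}.
\]
With a Borel set $T\subseteq[1,\infty)$ we associate the functions
\begin{align*}
e_T(h)&=h\Bigl(1-\exp\bigl(-\sigma([h,\infty)\setminus T)\bigr)\Bigr) && (h>1),\\
m_T(h)&=\inf_{u>h}e_T(u) && (h\geq1).
\end{align*}

\begin{df}[ladder]
A ladder for a function $D$ is a bounded Borel set $T\subseteq[1,\infty)$ that contains $1$ and satisfies $D(h)\geq m_T(h)$ for all $h\in T$.
\end{df}

These formulas may be pictured as follows. Take $r^{-e}$ intervals with length $r$ and mass $r^h$, where $h>1$. The exponent $h$ can be lowered by concentrating the mass inside each interval, which preserves $e/h$, or by spreading it evenly, which preserves $(1-e)/(h-1)$. Concentration leaves points behind at every intermediate exponent, whereas spreading carries all points along. The function $e_T$ is the result of concentrating on $T$ and spreading elsewhere.

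\begin{lem}\label{lemem}
Let $T$ and $T'$ be Borel subsets of $[1,\infty)$.
\begin{enumerate}
\item\label{em1} The functions $e_T$ and $m_T$ are continuous with values in $[0,1]$, and $m_T$ is nondecreasing. If $T\subseteq[1,g]$, then $m_T(h)\geq\min(h/g,1)$.
\item\label{em2} The ratio $e_T(h)/h$ is nonincreasing, and constant on intervals contained in $T$.
\item\label{em3} The ratio $(1-e_T(h))/(h-1)$ is nonincreasing, and constant on intervals disjoint from $T$.
\item\label{em4} If $T\subseteq T'$, then $e_{T'}\leq e_T$ and $0\leq m_T(h)-m_{T'}(h)\leq\tau((T'\setminus T)\cap(h,\infty))$.
\item\label{em5} If bounded Borel sets $T_k$ decrease to $T$, then $m_{T_k}$ increases to $m_T$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\sigma([h,\infty))=\log(h/(h-1))$, we have
\[
\frac{1-e_T(h)}{h-1}=\exp\bigl(\sigma([h,\infty)\cap T)\bigr)-1.
\]
This and the definition give (\ref{em1})--(\ref{em3}). Assertion (\ref{em4}) holds because $x\mapsto1-\exp(-x)$ is $1$-Lipschitz on $[0,\infty)$ and $h\sigma\leq\tau$ on $[h,\infty)$. It implies (\ref{em5}) at every $h>1$. At $h=1$, use the inequality $m_{T_k}(1)\geq m_{T_k}(h)/h$, which follows from (\ref{em2}), and let $k\to\infty$, then $h\to1$.
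\end{proof}

\section{Statement of the results}\label{secres}

\subsection{Preliminary remarks}

Let $A\subseteq\R$ be a Borel set. If $h_\mu\leq h$ on $A$, then $\dim A\leq h$. If $h_\mu\geq h$ on $A$ and $\mu(A)>0$, then $\dim A\geq h$. See \cite[Proposition 2.3]{Falconer}. In particular, $h_\mu\leq1$ holds $\mu$-almost everywhere. By Lebesgue's differentiation theorem, $h_\mu\geq1$ holds $\leb$-almost everywhere.

The Darboux theorem of \cite{BS1} states that, for a nonatomic HM measure with support $[0,1]$, the set of all $h\in[0,1]$ with $E_\mu(h)\neq\emptyset$ is an interval $[\alpha,1]$. If $\alpha=1$, then $E_\mu(1)$ carries $\mu$, so it has dimension one. The spectrum $D$ of such a measure therefore satisfies the following conditions.
\begin{itemize}
\item[(A)] $D(h)\leq h$ for all $h$.
\item[(B)] There is $\alpha\in[0,1]$ such that $\{h\leq1\mid D(h)\geq0\}=[\alpha,1]$, and $D(1)=1$ if $\alpha=1$.
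\end{itemize}
Throughout, $D$ takes its values in $[0,1]\cup\{-\infty\}$ and $[0,\infty]$ has its usual compact topology.

\subsection{Upper semicontinuous spectra}

Our main result is the following.

\begin{thm}\label{thmmain}
An upper semicontinuous function $D$ on $[0,\infty]$ is the spectrum of singularities of a nonatomic HM probability measure with support $[0,1]$ if and only if it satisfies {\rm(A)}, {\rm(B)} and
\begin{itemize}
\item[(C)] either $D(\infty)=1$, or $D$ has a compact ladder.
\end{itemize}
\end{thm}

\begin{rem}
The set $\{1\}$ is a ladder exactly when $D(1)=1$. This is the situation of the prescription theorem of \cite{BS1}, and the reason why (C) does not show there.
\end{rem}

\begin{rem}
Let $g>1$. The linear spectrum $h/g$ on $[0,g]$, which is typical of lacunary constructions, has the ladder $[1,g]$. By Theorem \ref{thmmain}, it may be lowered to zero on $[0,1)$. In contrast, no upper semicontinuous function obtained by lowering it somewhere on $[1,g]$ satisfies (C). Indeed, a compact set $T\subsetneq[1,g]$ misses an interval, so that $m_T(1)>1/g$.
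\end{rem}

\subsection{Arbitrary spectra}

Both halves of Theorem \ref{thmmain} hold in greater generality. The obstruction requires neither homogeneity nor semicontinuity.

\begin{thm}\label{thmobs}
Let $\mu$ be a finite Borel measure on $\R$ whose support contains a nondegenerate interval. Let $D$ be a Borel function on $[1,\infty]$ such that $d_\mu(h)\leq D(h)$ for $h=1$, for $h=\infty$ and for $\leb$-almost every $h>1$. If $\sup_{[M,\infty]}D<1$ for some finite $M$, then $D$ has a ladder.
\end{thm}

Let us say that $D$ is \emph{countably generated} if it is the supremum of countably many functions, each of which equals a constant $s\in[0,1)$ on a nonempty compact subset of $[0,\infty]$ and $-\infty$ elsewhere. This covers the step function spectra of \cite{BS1}. It also covers the upper semicontinuous functions, by means of the sets $\{D\geq s\}$ with $s$ rational.

\begin{thm}\label{thmreal}
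Every countably generated function satisfying {\rm(A)}, {\rm(B)} and {\rm(C)} is the spectrum of singularities of a nonatomic HM probability measure with support $[0,1]$.
\end{thm}

\subsection{Sharp bounds at the exponent one}

Theorem \ref{thmobs} has the following concrete consequences.

\begin{prp}\label{prpbounds}
Let $\mu$ be as in Theorem \ref{thmobs}, let $g\in[1,\infty)$ and let $c<1$. Suppose that $d_\mu(h)\leq c$ for $h=\infty$ and for almost every $h>g$. Then $d_\mu(1)\geq1/g$. If moreover $d_\mu\leq0$ almost everywhere on $(a,b)$, where $1\leq a<b\leq g$, then
\[
d_\mu(1)\geq\min\left\{\frac bg,\ \frac1a\left(1-\frac{(g-b)(a-1)}{g(b-1)}\right)\right\}.
\]
Both bounds are attained by HM measures.
\end{prp}

\begin{rem}
Take $g=1$. If the exponents of $\mu$ larger than one are finite and form a Lebesgue null set, as in the example of \cite{BS2}, then $d_\mu(1)=1$. As another illustration, let $D(h)=\min(h,1/2)$ on $[0,2)$, $D(2)=1$ and $D=-\infty$ elsewhere. This function satisfies (A) and (B), and by \cite{Barral} it is the spectrum of a measure on a Cantor set. It is not the spectrum of any measure whose support contains an interval.
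\end{rem}

\section{Preparatory lemmas}\label{secprep}

In this section and the next one, $\mu$ and $D$ are as in Theorem \ref{thmobs}, and we suppose, with a view to a contradiction, that $D$ has no ladder. In particular, $D(1)<1$. We set $m_T(\infty)=1$ when $T$ is bounded.

\begin{lem}\label{lembarrier}
There are $\eps>0$ and a bounded Borel set $T\subseteq(1,\infty)$ such that $D+\eps<m_T$ on $[1,\infty]\setminus T$.
\end{lem}

\begin{proof}
Let $\eps>0$ be so small that $D+\eps<1$ on $[M,\infty]$. Put $T^0=[1,M]$ and
\[
T^{k+1}=\{h\in[1,M]\mid D(h)+\eps\geq m_{T^k}(h)\}.
\]
By Lemma \ref{lemem}(\ref{em4}), these Borel sets decrease. By Lemma \ref{lemem}(\ref{em5}), their intersection $T_\eps$ satisfies
\[
T_\eps=\{h\in[1,\infty]\mid D(h)+\eps\geq m_{T_\eps}(h)\},
\]
where we use that $m_{T_\eps}=1$ on $[M,\infty]$. Moreover, $T_\eps$ decreases as $\eps$ decreases. If $1\in T_\eps$ for all small $\eps$, then the intersection of the sets $T_{1/k}$ is a ladder, by Lemma \ref{lemem}(\ref{em5}) again. So $1\notin T_\eps$ for some $\eps$, and we take $T=T_\eps$.
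\end{proof}

Let us now define the Markov chain. After an affine change of variable, $\supp\mu$ contains $[-2,2]$. Put $\pi_0=\leb$ and $\pi_1=\mu$. Let $\etiq$ be the tree of all finite words
\[
u=(n_1,\iota_1)\ldots(n_i,\iota_i)\qquad\text{with}\qquad\iota_j\in\{0,1\},\quad n_j\in\N,\quad n_j\geq n_{j-1}+j+2,
\]
where $n_0=0$ and $\iota_0=0$. We call $n_j$ the time and $\iota_j$ the type of the $j$-th letter. The type of $u$ is $\iota_i$, so that the empty word $\varnothing$ has type $0$. A word whose times are at most $l$ has at most $\sqrt{2l}$ letters, so
\begin{equation}\label{count}
\text{there are at most }(2l+1)^{\sqrt{2l}}\text{ such words.}
\end{equation}
Let $X_\varnothing$ be uniform on $B(0,1)$. Conditionally on the earlier generations, the variables $X_{u(n,\iota)}$ are independent, and the law of $X_{u(n,\iota)}$ is the normalized restriction of $\pi_\iota$ to $B(X_u,2^{-n})$. All these points lie in $(-2,2)$, so the definition makes sense.

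Consider a finite or infinite word. Let $x_i$ be the point indexed by its first $i$ letters and let $x_{-1}=0$. If the word has exactly $i$ letters, put $n_{i+1}=\infty$. Starting from $Z_0=0$, define for $n_i<l\leq n_{i+1}$
\[
S_l=-\log_2\mu(B(x_i,2^{-l})),\qquad
Z_l=Z_{n_i}+\log_2\frac{\pi_{\iota_i}(B(x_{i-1},2^{-n_i}))}{\pi_{\iota_i}(B(x_i,2^{-l}))}.
\]
Thus,
\begin{equation}\label{Zrule}
Z_l-Z_{n_i}=\begin{cases}l-n_i&\text{if }\iota_i=0\\ S_l-S_{n_i}&\text{if }\iota_i=1.\end{cases}
\end{equation}
For an infinite word $\zeta$, let $x_\zeta=\lim_i x_i$ and $z(\zeta)=\liminf_l Z_l/l$. Note that
\begin{equation}\label{close}
|x_\zeta-x_i|\leq2^{1-n_{i+1}}.
\end{equation}

\begin{lem}\label{lemexp}
For every infinite word $\zeta$, we have $h_\mu(x_\zeta)=\liminf_l S_l/l$.
\end{lem}

\begin{proof}
Let $n_i<l\leq n_{i+1}$. By (\ref{close}), the ball $B(x_i,2^{-l})$ is contained in $B(x_\zeta,2^{2-l})$. It contains $B(x_\zeta,2^{-l-1})$ when $l\leq n_{i+1}-2$, and this happens for at least one among any three consecutive values of $l$.
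\end{proof}

The next lemma shows that the branches with large $z(\zeta)$ avoid small sets.

\begin{lem}\label{lemhit}
Let $s>0$ and let $A\subseteq\R$ be a deterministic set with $\dim A<s$. With probability one, no infinite word $\zeta$ satisfies both $x_\zeta\in A$ and $z(\zeta)>s$.
\end{lem}

\begin{proof}
For $\pi\in\{\pi_0,\pi_1\}$ and any ball $B(w,3r)$, we have
\begin{equation}\label{seven}
\int_{B(w,3r)}\frac{\pi(\dd x)}{\pi(B(x,r))}\leq7,
\end{equation}
as is seen by cutting this ball into seven intervals of length less than $r$.

Fix $s'>s$, $w\in\R$ and $l\geq1$. Suppose that $x_\zeta\in B(w,2^{-l})$ and $Z_l\geq s'l$, and let $u$ be the prefix of $\zeta$ formed by the letters of time less than $l$. If $u$ has $i$ letters, then (\ref{close}) shows that
\[
x_j\in B(w,3\cdot2^{-n_{j+1}})\quad\text{for }0\leq j<i,\qquad x_i\in B(w,3\cdot2^{-l}).
\]
For a fixed word $u$, let $\mathcal{E}_u$ denote this event. The variable $2^{Z_l}$ is a product of $i+1$ ratios, and the numerator of each ratio is the normalizing constant in the law of the corresponding point. Integrating over $x_i,x_{i-1},\ldots,x_0$ in this order and using (\ref{seven}) at each step, we get $\mathbb{E}[2^{Z_l}\mathbf{1}_{\mathcal{E}_u}]\leq7^{i+1}$. By Markov's inequality and (\ref{count}), the probability that some $\zeta$ satisfies $x_\zeta\in B(w,2^{-l})$ and $Z_l\geq s'l$ is at most
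\[
7\bigl(7(2l+1)\bigr)^{\sqrt{2l}}\,2^{-s'l}.
\]
This is less than $2^{-sl}$ for $l$ large, uniformly in $w$.

Now, $A$ can be covered by balls $B(w_q,2^{-l_q})$ with $\min_q l_q$ arbitrarily large and $\sum_q2^{-sl_q}$ arbitrarily small. Hence, for each $l_0$, almost surely no $\zeta$ with $x_\zeta\in A$ satisfies $Z_l\geq s'l$ for all $l\geq l_0$. We conclude by letting $l_0$ and the rational $s'>s$ vary.
\end{proof}

\begin{lem}\label{lemas}
With probability one, the following assertions hold.
\begin{enumerate}
\item\label{as1} If $u$ has type $1$, then $h_\mu(X_u)\leq1$. If $u$ has type $0$, then $1<h_\mu(X_u)<\infty$.
\item\label{as2} For all but finitely many words of the form $u(n,0)$,
\[
\forall l>n\qquad\mu(B(X_{u(n,0)},2^{-l}))\leq2^{n^{2/3}}\,2^{n-l}\,\mu(B(X_u,2^{1-n})).
\]
\item\label{as3} The set
\[
N=\{h\in[1,\infty]\mid h_\mu(x_\zeta)=h\text{ and }z(\zeta)>D(h)\text{ for some }\zeta\}
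\]
is a Lebesgue null subset of $(1,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
The law of $X_u$ is absolutely continuous with respect to $\pi_\iota$, where $\iota$ is the type of $u$. The sets $E_\mu(1)$ and $E_\mu(\infty)$ have dimension less than one, so they are Lebesgue null. This gives (\ref{as1}).

Apply the Hardy--Littlewood maximal inequality to the restriction of $\mu$ to $B(X_u,2^{1-n})$. It shows that the property in (\ref{as2}) fails for a given word with probability at most $3\cdot2^{-n^{2/3}}$. These bounds are summable over all words by (\ref{count}), and the Borel--Cantelli lemma applies.

Let $h$ be such that $d_\mu(h)\leq D(h)$. If $E_\mu(h)$ is empty, then $h\notin N$. Otherwise, Lemma \ref{lemhit}, applied to $E_\mu(h)$ and to every rational $s>D(h)$, shows that $h\notin N$ almost surely. Realize the chain on $\R^{\etiq}$. The set of pairs $(\omega,h)$ with $h\in N(\omega)$ is the projection of a Borel set along the Polish space of infinite words. It is thus analytic, hence universally measurable \cite[Theorem 21.10]{Kechris}. Fubini's theorem gives (\ref{as3}).
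\end{proof}

\section{Proof of Theorem \ref{thmobs}}

Let $T$ and $\eps$ be given by Lemma \ref{lembarrier}, and fix an outcome for which Lemma \ref{lemas} holds. From now on, the argument is deterministic. Since $\tau$ is locally finite on $(1,\infty)$ and $\tau(N)=0$, there is an open set $G$ with
\[
T\cup N\subseteq G\subseteq(1,\infty)\qquad\text{and}\qquad\tau(G\setminus T)<\eps.
\]
Lemma \ref{lemem}(\ref{em4}) gives $m_G\geq m_T-\eps$. We shall build an infinite word whose exponent belongs to $N$ but not to $G$. Each step of the construction is supplied by the following result.

\begin{lem}\label{lemround}
Let $u\in\etiq$ have type $0$ and let $k\geq1$. There are a word $u'\in\etiq$ of type $0$ that strictly extends $u$, and a real $\gamma>1$ within distance $1/k$ of $[1,\infty)\setminus G$, with the following properties. If $n_*$ is the time of the first new letter, then along $u'$,
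\[
\forall l\geq n_*\qquad S_l\geq(\gamma-2/k)\,l\quad\text{and}\quad Z_l\geq(m_G(\gamma)-1/k)\,l.
\]
Moreover, $S_l\leq(\gamma+1/k)\,l$ when $l$ is the time of the last letter of $u'$.
\end{lem}

\begin{proof}
Write $e=e_G$. Let $b_0=h_\mu(X_u)$, which lies in $(1,\infty)$, and choose reals $b_0>b_1>\ldots>b_p>b_{p+1}=1$ with consecutive differences at most $1/k$. We take $n_*$ in a sequence along which $S_{n_*}/n_*\to b_0$, where $S$ is computed along $u$. Below, $o(1)$ stands for a quantity that tends to zero as $n_*\to\infty$ in this sequence, with $u$ and the $b_j$ fixed. There are at most $p+1$ steps, so these errors are uniform.

Let $x$ be the point indexed by the current word. We say that level $j$ is reached at time $n$ if
\begin{equation}\label{level}
\begin{gathered}
\mu(B(x,2^{-n}))=2^{-(b_j+o(1))n},\qquad\mu(B(x,2^{1-n}))=2^{-(b_j+o(1))n},\\
Z_n\geq(e(b_j)-o(1))\,n.
\end{gathered}
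\end{equation}
Level $0$ is reached at time $n_*$. Indeed, $b_0$ is the limit inferior of $S_l/l$, and $Z_l-l$ is eventually constant along $u$, while $e\leq1$.

Suppose that level $j$ is reached at time $n$. For $\iota\in\{0,1\}$, let $y_\iota$ be the point obtained by appending the letter $(n,\iota)$. If $j<p$, let
\[
t_\iota=\inf\{l>n\mid\mu(B(y_\iota,2^{-l}))\geq2^{-b_{j+1}l}\}.
\]
Lemma \ref{lemas}(\ref{as1}) ensures that $t_1<\infty$. For $l>n$, we have $B(y_\iota,2^{-l})\subseteq B(x,2^{1-n})$, so that, whichever letter is appended,
\begin{equation}\label{Slow}
S_l\geq(b_j-o(1))\,n.
\end{equation}
In particular, $t_\iota\geq(b_j/b_{j+1}-o(1))\,n$. A letter of time $t_\iota$ may therefore be appended next, provided that $t_\iota$ is finite and $n_*$ is large. In that case, the minimality of $t_\iota$ shows that the first line of (\ref{level}) holds for $y_\iota$, $t_\iota$ and $b_{j+1}$, and that
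\begin{equation}\label{Sline}
S_l\geq b_{j+1}(l-1)\qquad\text{for }n<l\leq t_\iota.
\end{equation}
If the letter $(n,0)$ is appended, then (\ref{Zrule}) and Lemma \ref{lemas}(\ref{as2}) give, for all $l>n$,
\begin{equation}\label{typezero}
Z_l\geq(e(b_j)-o(1))\,l\qquad\text{and}\qquad S_l\geq(b_j-o(1))\,n+l-n.
\end{equation}
We distinguish three cases.

$\bullet$ \emph{Case 1: $j<p$ and $t_0<\infty$.} We append $(n,0)$. Since $S_{t_0}\leq b_{j+1}t_0$, the second inequality in (\ref{typezero}) yields $(b_{j+1}-1)t_0\geq(b_j-1-o(1))n$. By (\ref{Zrule}) and Lemma \ref{lemem}(\ref{em3}),
\begin{align*}
t_0-Z_{t_0}=n-Z_n&\leq\left(\frac{1-e(b_j)}{b_j-1}\,(b_{j+1}-1)+o(1)\right)t_0\\
&\leq(1-e(b_{j+1})+o(1))\,t_0.
\end{align*}
So level $j+1$ is reached at time $t_0$.

$\bullet$ \emph{Case 2: $j<p$, $t_0=\infty$ and $[b_{j+1},b_j]\subseteq G$.} We append $(n,1)$. By Lemma \ref{lemem}(\ref{em2}), the ratios $e(b_j)/b_j$ and $e(b_{j+1})/b_{j+1}$ have a common value $\theta\in[0,1]$. For $n<l\leq t_1$, we use (\ref{Zrule}) and (\ref{level}), then (\ref{Slow}), then (\ref{Sline}), and obtain
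\[
Z_l\geq S_l-((1-\theta)b_j+o(1))\,n\geq\theta S_l-o(1)\,n\geq(e(b_{j+1})-o(1))\,l.
\]
So level $j+1$ is reached at time $t_1$.

$\bullet$ \emph{Case 3: all other situations.} We append $(n,0)$, we stop, and we put $\gamma=b_j$. The interval $[b_{j+1},b_j]$ is not contained in $G$, since $1\notin G$ when $j=p$. So $\gamma$ is within $1/k$ of $[1,\infty)\setminus G$. Moreover, $S_l\geq b_{j+1}l\geq(\gamma-1/k)l$ for all $l>n$. This follows from $t_0=\infty$ if $j<p$, and from (\ref{typezero}) if $j=p$ and $n_*$ is large.

Case 3 eventually occurs. Up to its time, $S_l\geq(\gamma-o(1))l$ by (\ref{level}) and (\ref{Sline}), and at its time $S_l=(\gamma+o(1))l$. At every time $l\geq n_*$, we have shown that $Z_l\geq(e(b_i)-o(1))l$ for some $b_i\geq\gamma$, and $e(b_i)\geq m_G(\gamma)$. It suffices to take $n_*$ large.
\end{proof}

Starting from the empty word, apply Lemma \ref{lemround} with $k=1,2,\ldots$ in succession. This produces an infinite word $\zeta$ and reals $\gamma_k$. The estimates of step $k$ hold along $\zeta$ from the first time of step $k$ to the first time of step $k+1$. Lemma \ref{lemexp} therefore gives
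\[
h_\mu(x_\zeta)=h,\qquad\text{where}\qquad h=\liminf_{k\to\infty}\gamma_k.
\]
The set $[1,\infty]\setminus G$ is closed, so $h\notin G$, and in particular $h\notin T$. As $m_T$ is continuous and nondecreasing on $[1,\infty]$,
\[
z(\zeta)\geq\liminf_{k\to\infty}m_G(\gamma_k)\geq m_T(h)-\eps>D(h).
\]
Thus $h\in N\subseteq G$. This contradiction proves Theorem \ref{thmobs}.

\section{Proof of Theorem \ref{thmreal}}\label{secreal}

Let $D$ be as in Theorem \ref{thmreal} and let $\alpha$ be given by (B). We say that a finite measure $\nu$ has property (F) if
\[
\forall t\in(0,\alpha)\qquad\sup_{x\in\R,\,r>0}r^{-t}\nu(B(x,r))<\infty.
\]
This forces $h_\nu\geq\alpha$ everywhere. If $\nu$ is carried by $[0,1]$ and $J$ is a bounded interval, the \emph{copy} $\nu_J$ is the image of $\nu$ under the increasing affine map from $[0,1]$ onto $\overline J$.

We use three elementary facts freely. The exponent of a finite sum of measures is the minimum of their exponents. The exponent at $x$ is not affected by a density that is bounded away from zero and infinity near $x$. It is not affected either by adding a signed measure whose variation on $B(x,r)$ is $O(r^q)$ for every $q$.

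The \emph{Whitney intervals} of a bounded open interval $U$ are the closed intervals $W$ that tile $U$ and satisfy $|W|=\dist(W,\partial U)$. There are two of length $2^{-i}|U|$ for each $i\geq2$.

The main task is to build a measure with full support whose spectrum does not exceed $D$.

\begin{prp}\label{prpback}
There is a nonatomic probability measure $\beta$ with support $[0,1]$ that has property {\rm(F)} and satisfies $d_\beta\leq D$.
\end{prp}

If $D(1)=1$, Lebesgue measure will do. In proving Proposition \ref{prpback}, we may thus assume that $D(1)<1$, so that $\alpha<1$. We may also ignore the normalization of $\beta$. The mass will be put on copies of the following measures. Measures whose spectrum stays away from the diagonal in a similar way appear in \cite{SS}.

\begin{lem}\label{lemfill}
For every $t\in(0,1)$, there is a probability measure $\varphi$ on $[0,1]$ such that $\varphi(B(x,r))\leq Cr^t$ for some $C$ and all $x$ and $r$, and such that $h_\varphi$ is injective on $\supp\varphi$ with values in $[t,1)$.
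\end{lem}

\begin{proof}
For a finite or infinite binary word $v$, let $q(v)=t+(1-t)\sum_iv_i3^{-i}$, which lies in $[t,(1+t)/2]$. Let $I_\varnothing=[0,1]$, and let $I_{v0}$ and $I_{v1}$ be the leftmost and rightmost closed subintervals of $I_v$ with length $2^{-1/q(v)}|I_v|$. Let $\varphi$ give mass $2^{-n}$ to each interval of generation $n$. Then $\varphi(I_v)\leq|I_v|^t$.

The contraction ratios stay in a compact subset of $(0,1/2)$. Hence, a ball centered at a point of $\supp\varphi$ has mass comparable to that of an interval $I_v$ of comparable length containing this point. The bound on balls follows. At the point with address $\xi$, the exponent is the limit of $n/\sum_{i<n}q(\xi_1\ldots\xi_i)^{-1}$, namely $q(\xi)$, and $q$ is injective on infinite words.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpback} when $D(\infty)=1$]
Let $\varphi$ be given by Lemma \ref{lemfill} with $t=\max(\alpha,1/2)$. Choose open intervals $U_k\subseteq(0,1)$ with $|U_k|\leq2^{-k}$, in such a way that every open subinterval of $(0,1)$ contains one of them. Cut each Whitney interval $W$ of $U_k$ into equal intervals $J$ with $|J|^{1/k}\leq\exp(-1/|W|)$. Let $\beta$ be the sum, over all $k$, $W$ and $J$, of the measures $|J|^{1+1/k}\varphi_J$.

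The part of $\beta$ coming from a given $W$ assigns mass at most $C\exp(-1/|W|)\min(1,r^t)$ to a ball of radius $r$. As the lengths $|W|$ are summable over all $k$ and $W$, the measure $\beta$ is finite and has property (F). It is nonatomic with support $[0,1]$.

If $x\in U_k$, then $\beta(B(x,2|J|))\geq|J|^{1+1/k}$ for one of the intervals $J$. So $\alpha\leq h_\beta\leq1$ on $\limsup_kU_k$, which has dimension zero. Any other point $x$ lies in finitely many $U_k$, and near $x$ these contribute finitely many copies of $\varphi$. The remaining $U_k$ meet $B(x,r)$ only through Whitney intervals of length at most $r$, so they contribute $O(r^q)$ for every $q$. Thus $h_\beta(x)$ is infinite or is the exponent at $x$ of a copy of $\varphi$. All finite exponents of $\beta$ therefore lie in $[\alpha,1]$ and have level sets of dimension zero.
\end{proof}

It remains to treat the case where $D$ has a compact ladder $T$. Let $g=\max T$. Since $D(1)<1$, we have $g>1$. The measure $\beta$ will be a sum of measures $\beta_k$, which we now describe.

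Fix $k\geq1$. For each component $(c,c')$ of $[1,g]\setminus T$ that is longer than $1/k$, remove $(c+1/k,c')$ from $[1,g]$. The remaining set $T_k$ contains $T$, and its points are within $1/k$ of $T$. It is a union of intervals $[a_j,b_j]$ with
\[
g=b_0\geq a_0>b_1\geq a_1>\ldots>b_p>a_p=1\qquad\text{and}\qquad a_j\in T.
\]
Let $\varphi$ be given by Lemma \ref{lemfill} with $t=t_k=\max(\alpha,1-1/(k+1))$, and let $\delta$ be the inverse of an integer larger than one. We define closed intervals, called cells, as follows.
\begin{itemize}
\item The cells of rank $0$ are the intervals $[i\delta,(i+1)\delta]$ contained in $[0,1]$.
\item The core $J^*$ of a cell $J$ of rank $j$ is the open interval with the same center $c_J$ and with length $\frac13|J|^{b_j/a_j}$.
\item If $j<p$, each Whitney interval $W$ of $J^*$ is cut into $\lceil|W|^{1-\kappa_j}\rceil$ equal intervals, where $\kappa_j=(a_j-1)/(b_{j+1}-1)>1$. These are the cells of rank $j+1$.
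\end{itemize}
Let $\beta_k$ be the sum of the measures $|J|^{b_p}\varphi_{J^*}$ over the cells $J$ of rank $p$.

For $x\in[0,1]$, choose a cell $J\ni x$ of largest rank $j$. Define $\Delta$ and $\lambda_k(x)$ by
\[
\Delta=\max(2|x-c_J|,3|J^*|)\qquad\text{and}\qquad\Delta^{\lambda_k(x)}=|J|^{b_j}.
\]
Then $\lambda_k(x)\in[a_j,b_j]\subseteq T_k$.

\begin{lem}\label{lemcells}
There is a constant $C_k$, independent of $\delta$, with the following properties.
\begin{enumerate}
\item\label{c1} The total mass of $\beta_k$ is at most $C_k\delta^{g-1}$.
\item\label{c2} For all $x\in[0,1]$, we have $\Delta\leq\delta$ and $\beta_k(B(x,2\Delta))\geq C_k^{-1}\Delta^{\lambda_k(x)}$.
\item\label{c3} For all $x\in[0,1]$ and $r\leq1$, we have $\beta_k(B(x,r))\leq C_kr^{\lambda_k(x)-1+t_k}$.
\item\label{c4} Every finite value of $h_{\beta_k}$ lies in $[\alpha,1)\cup T$ and is taken on a countable set.
\item\label{c5} For each $u\in(1,g)$, the set $\{\lambda_k\leq u\}$ is covered by intervals $I$ of length at most $\delta$ with $\sum_I|I|^{e_T(u)}\leq C_k$.
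\end{enumerate}
\end{lem}

\beg{}in{proof}
The symbols $\lesssim$ and $\asymp$ refer to constants that depend on $k$ only. The cells obtained from $W$ have length $\asymp|W|^{\kappa_j}$, so adjacent cells of the same rank have comparable lengths. Since $1-\kappa_j+\kappa_jb_{j+1}=a_j$, a backward induction on $j$ gives
\begin{equation}\label{masses}
\beta_k(W)\asymp|W|^{a_j}\qquad\text{and}\qquad\beta_k(J)=\beta_k(J^*)\asymp|J^*|^{a_j}\asymp|J|^{b_j}
\end{equation}
for every cell $J$ of rank $j$ and, when $j<p$, every Whitney interval $W$ of $J^*$. This proves (\ref{c1}) and (\ref{c2}).

Let us show by induction that, if $x$ lies in a cell $J$ of rank $j$, then
\begin{equation}\label{large}
\beta_k(B(x,r))\lesssim r^{b_j}\qquad\text{for }|J|\leq r\leq1.
\end{equation}
For $j=0$, the mass is $\lesssim(r/\delta)\delta^g\leq r^g$. Now let $x\in J'\subseteq W\subseteq J^*$, where $J'$ has rank $j+1$. We consider four ranges of $r$.
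\begin{itemize}
\item For $r\geq|J|$, use (\ref{large}) at rank $j$.
\item For $|J^*|\leq r<|J|$, the mass is $\lesssim|J|^{b_j}\lesssim r^{a_j}$.
\item For $|W|/2\leq r<|J^*|$, the ball lies in $J$ and meets only Whitney intervals of length at most $5r$. Its mass is $\lesssim r^{a_j}$ by (\ref{masses}).
\item For $|J'|\leq r<|W|/2$, the ball is covered by $W$ and its two neighbors. Its mass is $\lesssim(r/|J'|)|J'|^{b_{j+1}}\leq r^{b_{j+1}}$.
\end{itemize}
As $b_j\geq a_j>b_{j+1}$, this proves (\ref{large}) at rank $j+1$.

To prove (\ref{c3}), let $J$ be the cell that defines $\lambda=\lambda_k(x)$. There is $\eta\in(0,1/3]$, depending on $k$ only, such that all the mass of $B(x,\eta|J|)$ comes from $J^*$. For $r\geq|J|$, we use (\ref{large}). For $\eta\Delta\leq r<|J|$, the mass is $\lesssim|J|^{b_j}=\Delta^\lambda\lesssim r^\lambda$. Let $r<\eta\Delta$. If $\Delta>3|J^*|$, then $\dist(x,J^*)\geq\Delta/3$ and the mass vanishes. Otherwise, $\lambda=a_j$. If $j<p$, then $x\notin J^*$, so the ball meets only Whitney intervals of $J^*$ of length at most $r$, and its mass is $\lesssim r^{a_j}$. If $j=p$, then $\lambda=1$ and the mass is $\lesssim|J^*|(r/|J^*|)^{t_k}\leq r^{t_k}$.

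Let $x\in\supp\beta_k$, with the same cell $J$. If $j=p$, then $\beta_k$ is a multiple of $\varphi_{J^*}$ near $x$. If $j<p$, then $x$ is an endpoint of $J^*$, and (\ref{masses}) gives $h_{\beta_k}(x)=a_j\in T$. This proves (\ref{c4}).

Finally, let $e=e_{T_k}$, so that $1/g\leq e\leq e_T$. By Lemma \ref{lemem}(\ref{em2}) and (\ref{em3}),
\[
\frac{b_j}{a_j}\,e(a_j)=e(b_j)\qquad\text{and}\qquad1-\kappa_j(1-e(b_{j+1}))=e(a_j).
\]
Hence, the sum of $|J'|^{e(b_{j+1})}$ over the cells $J'$ of rank $j+1$ contained in a cell $J$ of rank $j$ is
\[
\asymp\sum_W|W|^{e(a_j)}\asymp|J^*|^{e(a_j)}\asymp|J|^{e(b_j)}.
\]
As $e(b_0)=1$, the sum of $|J|^{e(b_j)}$ over all cells of rank $j$ is $\lesssim1$.

Put $b_{p+1}=1$, let $j$ be such that $b_{j+1}<u\leq b_j$, and let $v=\max(u,a_j)$. Then $e(v)\leq e(u)$ by Lemma \ref{lemem}(\ref{em3}). If $\lambda_k(x)\leq u$, then $x$ lies in a cell $J$ of rank $j$, and more precisely in the concentric closed interval $I$ of length $|J|^{b_j/v}$. Since $|I|^{e_T(u)}\leq|I|^{e(v)}=|J|^{e(b_j)}$, assertion (\ref{c5}) follows.
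\end{proof}

\begin{proof}[Proof of Proposition \ref{prpback} when $D$ has a compact ladder]
Choose $\delta=\delta_k\leq2^{-k}$ so small that $C_k\leq\delta_k^{-1/k}$. Then
\begin{equation}\label{summable}
\sum_kC_k\delta_k^\eta<\infty\qquad\text{for every }\eta>0.
\end{equation}
The measure $\beta=\sum_k\beta_k$ is finite and nonatomic, and its support is $[0,1]$. Let $0<t<t'\leq\lambda_k(x)-1+t_k$. Lemma \ref{lemcells}(\ref{c1}) and (\ref{c3}) give, for $r\leq1$,
\begin{equation}\label{interp}
\beta_k(B(x,r))\leq C_k\min(r^{t'},\delta_k^{g-1})\leq C_k\delta_k^{(g-1)(1-t/t')}\,r^t.
\end{equation}
We may take $t'=\alpha$ for all $k$ and $x$, so $\beta$ has property (F).

Let $\lambda(x)=\liminf_k\lambda_k(x)$, which belongs to $T$. We claim that
\[
h_\beta(x)=\min\Bigl(\lambda(x),\ \inf_kh_{\beta_k}(x)\Bigr).
\]
The upper bound follows from $\beta\geq\beta_k$ and Lemma \ref{lemcells}(\ref{c2}), because $C_k^{-1}\geq\Delta^{1/k}$. For the lower bound, take $t<t'$ below the minimum. Sum (\ref{interp}) over all large $k$, and note that each of the finitely many other terms is $O(r^t)$.

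By Lemma \ref{lemcells}(\ref{c3}), the infimum over $k$ is attained whenever it is less than $\lambda(x)$. By Lemma \ref{lemcells}(\ref{c4}), all the exponents of $\beta$ thus lie in $[\alpha,1)\cup T$, and $E_\beta(h)$ is contained in the union of $\{\lambda=h\}$ and a countable set. For $h\in T$ and $h<u<g$, the set $\{\lambda=h\}$ is contained in $\limsup_k\{\lambda_k\leq u\}$. This last set has dimension at most $e_T(u)$, by Lemma \ref{lemcells}(\ref{c5}) and (\ref{summable}). Since $e_T(u)=1$ for $u\geq g$, we conclude that $\dim\{\lambda=h\}\leq m_T(h)\leq D(h)$.
\end{proof}

We now fix $\beta$ as in Proposition \ref{prpback} and raise its spectrum to $D$. The missing exponents are placed along the branches of Cantor sets.

\begin{lem}\label{lemblock}
Let $s\in[0,1)$ and let $A\subseteq[\max(s,\alpha),\infty]$ be compact and nonempty. There are a nowhere dense compact set $K\subseteq[0,1]$ and a nonatomic finite measure $\nu$ on $[0,1]$ with property {\rm(F)} such that:
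\begin{enumerate}
\item $h_\nu(K)=A$, and $\dim\{x\in K\mid h_\nu(x)=h\}=s$ for every $h\in A$;
\item near every point outside $K$, $\nu$ is a finite sum of multiples of copies of $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
If $s>0$, let $\rho=2^{-1/s}$ and $\Omega=\{0,1\}^{\N}$. If $s=0$, let $\rho=1/3$ and let $\Omega$ consist of the binary sequences that vanish outside the perfect squares. Let $I_\varnothing=[0,1]$. Let $I_{v0}$ and $I_{v1}$ be the leftmost and rightmost closed subintervals of $I_v$ with length $\rho|I_v|$, and let $I_v'$ be the middle third of the gap between them. Let $K$ be the set of points with address in $\Omega$.

There is a continuous surjection $\psi:\{0,1\}^{\N}\to A$, see \cite[Theorem 4.18]{Kechris}. Put $f(\omega)=\psi(\omega_1,\omega_4,\omega_9,\ldots)$. The set $K$ has dimension $s$. By the mass distribution principle, so does each of its subsets obtained by fixing the digits of square index. Every level set $\{f=h\}$, $h\in A$, thus corresponds to a subset of $K$ of dimension $s$.

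For a prefix $v$ of length $n\geq1$ of a sequence in $\Omega$, let $f_v$ be the minimum of $n$ and of the values of $f$ on the sequences in $\Omega$ that begin with $v$. Then $f_v\geq\max(s,\alpha)$, and $f_v$ increases to $f(\omega)$ along the prefixes of $\omega$. Summing over these prefixes, with $|v|$ the length of $v$, let
\[
\nu=\sum_v4^{-\sqrt{|v|}}\,\rho^{|v|f_v}\,\beta_{I_v'}.
\]
A prefix of length $n$ has at most $2^{\sqrt l}\rho^{-s(l-n)}$ extensions of length $l$. As $f_v\geq s$,
\[
4^{-\sqrt n}\rho^{nf_v}\leq\nu(I_v)\leq\sum_{l\geq n}2^{-\sqrt l}\rho^{-s(l-n)}\rho^{lf_v}\leq C\rho^{nf_v}.
\]
The rest of the support of $\nu$ is at distance at least $\rho^n(1-2\rho)/3$ from $I_v$. So the exponent at the point with address $\omega$ is $f(\omega)$, which proves (a). Assertion (b) is clear.

To check (F), let $t<\alpha$ and $\rho^{n+1}\leq r<\rho^n$ with $n\geq1$. A ball of radius $r$ meets at most three intervals $I_v$ with $|v|=n$, each of mass at most $C\rho^{n\alpha}$. For each $l<n$, it meets at most three intervals $I_v'$ with $|v|=l$. Each of these contributes at most a constant times $4^{-\sqrt l}\rho^{l\alpha}(r/\rho^l)^t\leq4^{-\sqrt l}r^t$, and these bounds are summable.
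\end{proof}

Let us complete the proof of Theorem \ref{thmreal}. List in a sequence $(V_n,s_n,A_n)$ all the triples in which $V_n\subseteq(0,1)$ is an open interval with rational endpoints and $(s_n,A_n)$ is one of the pairs (constant, compact set) that generate $D$. By (A) and (B), Lemma \ref{lemblock} applies to each pair. Starting from $\mu_0=\beta$, we define nonatomic finite measures $\mu_n$ with support $[0,1]$ and nowhere dense compact sets $K_n$.

The open set $V_n\setminus(K_1\cup\ldots\cup K_{n-1})$ has positive $\mu_{n-1}$-mass, so it contains a point $z_n$ with $h_{\mu_{n-1}}(z_n)\leq1$. Choose $r_n\leq2^{-n}$, smaller than the previous radii, such that $U_n=B(z_n,2r_n)$ lies in that open set and
\[
\mu_{n-1}(B(z_n,r_n))\geq r_n^{1+1/n}.
\]
Let $B_n\subseteq B(z_n,r_n)$ be a short closed interval. Apply Lemma \ref{lemblock} to $(s_n,A_n)$, and let $K_n$ and $\nu_n$ be the copies of $K$ and $\nu$ in the middle third of $B_n$. Let $\chi_n=\exp(-1/\dist(\cdot,K_n))$ on $B_n$ and $\chi_n=1$ elsewhere, and put
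\[
\mu_n=\chi_n\mu_{n-1}+\eps_n\nu_n.
\]
Taking $B_n$, and then $\eps_n>0$, small enough, we ensure that
\[
\|\mu_n-\mu_{n-1}\|\leq2^{-n-1}r_n^{n+1}\qquad\text{and}\qquad\eps_n\nu_n(B(x,r))\leq2^{-n}r^{\alpha-1/n}
\]
for all $x$ and all $r\leq1$, where $\|\cdot\|$ is total variation.

The measures $\mu_n$ converge in total variation to a measure $\mu\leq\beta+\sum_n\eps_n\nu_n$. It is nonatomic and has property (F). Moreover,
\begin{equation}\label{heavy}
\mu(B(z_n,r_n))\geq r_n^{1+1/n}-2^{-n}r_n^{n+1}\geq\tfrac12r_n^{1+1/n},
\end{equation}
so its support is $[0,1]$.

Suppose that $x\notin U_n$ for all $n>i$. For such $n$, the measure $\mu_n-\mu_{n-1}$ is carried by $B_n$, so it charges $B(x,r)$ only if $r_n<r$. The variation of $\mu-\mu_i$ on $B(x,r)$ is therefore $O(r^q)$ for every $q$, and $h_\mu(x)=h_{\mu_i}(x)$. With $L=\limsup_nU_n$, there are three kinds of points.
\begin{itemize}
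\item Let $x\in K_i$. Then $x\notin U_n$ for $n>i$, and $\chi_i\leq\exp(-1/r)$ on $B(x,r)$ for small $r$. So $h_\mu(x)=h_{\nu_i}(x)$.
\item Let $x\in L$. Property (F) and (\ref{heavy}) give $h_\mu(x)\in[\alpha,1]$. The set $L$ has dimension zero, and $D\geq0$ on $[\alpha,1]$.
\item Let $x\in[0,1]$ be any other point. Then $h_\mu(x)=h_{\mu_i}(x)$ for some $i$. Near $x$, the measure $\mu_i$ is comparable to a finite sum of copies of $\beta$, including $\beta$ itself. So $x$ belongs to one of countably many affine images of $E_\beta(h_\mu(x))$.
\end{itemize}
Since $d_\beta\leq D$, it follows that $d_\mu\leq D$. The first item also shows that $E_\mu(h)\cap V_n$ has dimension at least $s_n$ whenever $h\in A_n$. Hence $\dim(E_\mu(h)\cap V)=D(h)$ for every $h$ and every nondegenerate interval $V\subseteq[0,1]$. Normalizing $\mu$ ends the proof of Theorem \ref{thmreal}.

\section{Proofs of Theorem \ref{thmmain} and Proposition \ref{prpbounds}}\label{secend}

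The conditions of Theorem \ref{thmmain} are sufficient by Theorem \ref{thmreal}. Conversely, let $D$ be an upper semicontinuous spectrum of a nonatomic HM measure with support $[0,1]$. We already know that (A) and (B) hold. If $D(\infty)<1$, semicontinuity gives $\sup_{[M,\infty]}D<1$ for some finite $M$, so Theorem \ref{thmobs} provides a ladder $T$. As $D$ is upper semicontinuous and $m_T$ is continuous, we have $D\geq m_T\geq m_{\overline T}$ on $\overline T$. So $\overline T$ is a compact ladder, and Theorem \ref{thmmain} is proven.

In the setting of Proposition \ref{prpbounds}, let $D(1)=d_\mu(1)$, $D=1$ on $(1,g]$ and $D=c$ on $(g,\infty]$. Theorem \ref{thmobs} provides a ladder $T$. By Lemma \ref{lemem}(\ref{em1}), $m_T(h)$ tends to one as $h\to\sup T$, which forces $T\subseteq[1,g]$. Hence $d_\mu(1)\geq m_T(1)\geq1/g$.

Under the additional hypothesis, we may take $D=0$ on $(a,b)$. Since $m_T\geq1/g$, the ladder is then contained in $T'=[1,a]\cup[b,g]$, and $d_\mu(1)\geq m_{T'}(1)$. By Lemma \ref{lemem}(\ref{em2}) and (\ref{em3}), the function $e_{T'}$ equals $h/g$ on $[b,g]$, equals $1-(1-b/g)(h-1)/(b-1)$ on $(a,b]$, and is proportional to $h$ on $(1,a]$. So $m_{T'}(1)$ is the stated minimum.

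Finally, let $T'$ be either $[1,g]$ or $[1,a]\cup[b,g]$. The function equal to $0$ on $[0,1)$, to $m_{T'}$ on $T'$ and to $-\infty$ elsewhere is upper semicontinuous and satisfies (A), (B) and (C). Theorem \ref{thmmain} shows that both bounds are attained.

\end{document}
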